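# Spatiotemporal pattern formation in nonlinear coupled reaction-diffusion systems with a bound-preserving modal discontinuous Galerkin approach of optimal order

Claude

*Autonomous unpublished manuscript*

## Abstract

Pattern-forming reaction-diffusion systems often have concentrations close to zero, where high-order schemes produce negative values. A conservative limiter removes these values, but it acts at every time step and its errors may accumulate. In this study, a mixed-type modal discontinuous Galerkin scheme of any degree $l\ge1$ and any temporal order $q\ge1$ is constructed on Cartesian meshes with no-flux boundaries, in up to three dimensions. It keeps the solution in a prescribed convex set and preserves all linear conservation laws. For smooth solutions, the $L^2$ error is proved to be $O(h^{l+1}+\tau^q)$, with no relation between the mesh size $h$ and the time step $\tau$. The solution may touch the bounds, and the kinetics need only be locally Lipschitz. With the $L^2$ limiter, the total mass moved during the whole computation is also $O(h^{l+1}+\tau^q)$. With an energy-norm limiter, the broken $H^1$ error is $O(h^l+\tau^q)$ at every time level. The results apply to the Gray-Scott, Brusselator, isothermal and Schnakenberg models.

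**Keywords:** Discontinuous Galerkin method; mixed-type formulation; NCRD systems; conservative limiter; optimal error estimates; spatiotemporal patterns

## 1. Introduction

Since the work of Turing [1], nonlinear coupled reaction-diffusion (NCRD) systems have been used to explain spots, stripes and travelling fronts in chemistry and biology. Their unknowns are concentrations, and in many patterns one species is almost absent from a large part of the domain. A reliable simulation must therefore combine accuracy with nonnegativity and a correct mass balance.

This study concerns $m$ species in a box $\Omega\subset\mathbb R^d$, $d\le3$, governed by

$$
\partial_tU=D\Delta U+S(U)\ \text{ in }\Omega\times(0,T],\qquad \partial_nU=0\ \text{ on }\partial\Omega,\qquad U(\cdot,0)=U_0. \tag{1}
$$

Here $D=\operatorname{diag}(\mu_1,\dots,\mu_m)$ and $\mu=\min_i\mu_i>0$. The solution takes values in a closed convex set $G\subset\mathbb R^m$, on which $S$ is locally Lipschitz. The main example is $U=(u,v)$ with $G=[0,\infty)^2$ and cubic kinetics $S=(f,g)$.

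Singh, Battiato and Kumar [2] solved such systems with a mixed-type modal discontinuous Galerkin (DG) method, based on the local DG fluxes of Cockburn and Shu [3]. They used explicit third-order time stepping and a reaction treatment that forces only the cell averages. They reported order $l+1$ for a linear test, but gave no error estimate or positivity result.

Several authors have studied how to impose bounds on high-order schemes. Zhang and Shu [4] scaled each polynomial toward its cell average, which must itself be admissible. Li, Yang and Zhou [5] combined exponential multistep methods with a nodal cut-off. Later, Yang, Yuan and Zhou [6] obtained the optimal order for cut-off schemes for the scalar Allen-Cahn equation. A cut-off changes the mass, so Cheng and Shen [7] and Liu et al. [8] used corrections with a mass constraint. Shen and Wang [9] proved optimal estimates for such corrections in stationary problems.

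Two recent works analyse a conservative correction that is repeated in time. Lee, Lee and Liu [10] treated linear scalar equations with the implicit Euler method and a cell-average limiter. In the present notation, they proved the rate $O(h^{l+1}+\tau)$ when $\tau\ge ch^{2(l+1)/3}$, and $O(h^l+\tau)$ unconditionally. Shen and Wang [11] treated scalar semilinear equations with constant mass, using backward differentiation formulas of order $q\le5$. They proved $O(h^l+\tau^q)$ in $L^\infty(L^2)$ and in a weighted $L^2(H^1)$ seminorm, under a "relative-gap" assumption on the solution. They left open the derivation of optimal estimates in standard Sobolev norms without that assumption or a parabolic scaling.

The aim of this study is to obtain such estimates for a one-step DG scheme for (1). The main contributions are as follows.

- The $L^2$ error is $O(h^{l+1}+\tau^q)$ for every $l$ and $q$, with no gap assumption and no coupling of $h$ and $\tau$. This is one power of $h$ better than the uncoupled estimates of [10, 11].
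- With an energy-norm limiter, the optimal rate also holds in the unweighted broken $H^1$ seminorm, uniformly over the time levels.
- The analysis covers systems, general convex sets, species masses that change in time, and polynomial kinetics. The scheme needs no a priori upper bound on the solution.
- The $L^1$ norms of all the $L^2$-limiter corrections sum to $O(h^{l+1}+\tau^q)$, however many steps are taken.

The proof compares the numerical solution with a reference function contracted toward its mean. Contraction toward a mean is the idea of [4], and it is used cell by cell to build comparison functions in [9]. Displacing a comparison function by a maximum-norm error is classical for obstacle problems [12]. Here one contraction factor is used for all cells and all time levels, and it is tied to the accumulated residual. Its cost is then paid per unit time instead of per step, and it also absorbs the error in the species masses.

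Section 2 describes the scheme. Section 3 states and proves the results and applies them to the NCRD models. Section 4 gives conclusions and limitations.

## 2. Mixed-type modal discontinuous Galerkin method

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2(\Omega)$ product and norm, and $|\cdot|$ for the Euclidean norm. The mean and the fluctuation of a function are

$$
\langle V\rangle=|\Omega|^{-1}\int_\Omega V\,dx,\qquad V^\circ=V-\langle V\rangle .
$$

The Euclidean projection onto a closed convex set $E$ is denoted by $\Pi_E$. It is nonexpansive.

### 2.1. Mesh descriptions and modal basis functions

The box carries a quasi-uniform Cartesian mesh of size $h\le1$. In one dimension the cells are $I_j=(x_{j-1/2},x_{j+1/2})$, $1\le j\le J$. The space $V_h$ consists of the piecewise polynomials of degree at most $l\ge1$ in each variable, with products of Legendre polynomials as modal basis.

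Let $P$ be the $L^2$ projection onto $V_h$, and let $I_h$ be interpolation at the $(l+1)^d$ Gauss points $x_g$ of each cell. With the Gauss weights $w_g>0$,

$$
\|V\|^2=\sum_g w_g|V(x_g)|^2\qquad(V\in V_h^m). \tag{2}
$$

With $[v]=v^+-v^-$ denoting the jump, the broken $H^1$ seminorm is

$$
|v|_{1,h}^2=\sum_{\text{cells }K}\|\nabla v\|_{L^2(K)}^2+h^{-1}\sum_{\text{interior faces }e}\|[v]\|_{L^2(e)}^2 .
$$

### 2.2. Spatial discretization in the DG framework

In one dimension, define $\partial_hv\in V_h$ by

$$
(\partial_hv,\psi)_{I_j}=-(v,\psi')_{I_j}+\hat v_{j+1/2}\psi^-_{j+1/2}-\hat v_{j-1/2}\psi^+_{j-1/2}\qquad(\psi\in V_h), \tag{3}
$$

where $\hat v=v^-$ at every node except the left boundary, where $\hat v=v^+$. Integration by parts gives

$$
(\partial_hv,\psi)_{I_j}=(v',\psi)_{I_j}+[v]_{j-1/2}\,\psi^+_{j-1/2},\qquad [v]_{1/2}:=0. \tag{4}
$$

In $d$ dimensions, $\nabla_h$ applies $\partial_h$ in each variable. The auxiliary variable of the mixed formulation is $\Theta_h=D\nabla_hU_h$, and the diffusion term is $(\Theta_h,\nabla_h\psi)$. By (4), this is the alternating-flux method of [3], with $\hat\Theta=\Theta^+$ on interior faces and zero normal flux on $\partial\Omega$.

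Define $A$ by $(Av,\psi)=(\nabla_hv,\nabla_h\psi)$ and put $\mathcal A=\operatorname{diag}(\mu_1A,\dots,\mu_mA)$. The operator $A$ is symmetric and positive semidefinite, and $A1=0$. It is a sum $A_1+\dots+A_d$ of commuting one-dimensional operators.

We also need a projection $R$, built from the usual Gauss-Radau projections [13]. On a one-dimensional cell, $P^+$ and $P^-$ map onto polynomials of degree $l$. Both match the moments up to degree $l-1$. In addition, $P^+$ matches the value at the left end and $P^-$ the value at the right end.

Given $u$, let $\chi=P^+u'$ on $I_j$ for $j\ge2$. On $I_1$, let $\chi$ be the $L^2$ projection of $u'$ onto polynomials of degree $l-1$. On each $I_j$ set

$$
w(x)=u(x_{j-1/2})+\int_{x_{j-1/2}}^x\chi,\qquad Ru=P^-w. \tag{5}
$$

In $d$ dimensions, $R$ is the tensor product of these operators. The *reference function* is

$$
W(t)=RU(t)+\langle U(t)-RU(t)\rangle .
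$$

The scheme uses only $W(0)$, which is computed from $U_0$.

### 2.3. Reaction term treatment

The reaction is discretized by

$$
S_h(V)=I_h\,S(\Pi_GV). \tag{6}
$$

Thus the kinetics are evaluated only at admissible states, and all modes are forced. Section 3.5 shows that forcing only the cell averages limits the order to two.

### 2.4. Conservative limiter

Let $\mathcal K\subset V_h^m$ be a closed convex set that contains every $V\in V_h^m$ whose values all lie in $G$. Three natural choices are to require

- $V(x)\in G$ at every point,
- $V(x_g)\in G$ at the Gauss points, or
- that all cell averages lie in $G$.

Let $\mathcal S=\operatorname{span}S(G)$ and $\mathcal M=G\cap(\langle U_0\rangle+\mathcal S)$. Integrating (1) over $\Omega$ shows that $\langle U(t)\rangle\in\mathcal M$. Fix $\kappa\in\{0,1\}$ and put

$$
\|V\|_\kappa^2=\|V\|^2+\kappa\,(AV,V).
$$

The limiter is

$$
\Lambda\tilde V=\operatorname{argmin}\big\{\|V-\tilde V\|_\kappa:\ V\in\mathcal K,\ \langle V\rangle=\Pi_{\mathcal M}\langle\tilde V\rangle\big\}. \tag{7}
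$$

The feasible set is closed and convex, and it contains a constant, so the minimizer exists and is unique. Constants are orthogonal to fluctuations in the product $(\cdot,\cdot)_\kappa$. Hence $V=\Lambda\tilde V$ satisfies

$$
(\tilde V^\circ-V^\circ,\,Z^\circ-V^\circ)_\kappa\le0,\qquad \|V^\circ-Z^\circ\|_\kappa\le\|\tilde V^\circ-Z^\circ\|_\kappa \tag{8}
$$

for every $Z\in\mathcal K$ with $\langle Z\rangle=\langle V\rangle$.

For $\kappa=0$, Gauss-point constraints and $G=[0,\infty)^m$, identity (2) reduces the limiter to $u_h(x_g)=\max\{\tilde u_h(x_g)-\lambda,0\}$. One scalar $\lambda$ per species is chosen to give the required mass. For $\kappa=0$ with cell-average constraints, (7) is the limiter of [8, 10] whenever $\langle\tilde V\rangle\in\mathcal M$. The choice $\kappa=1$ is an energy correction in the spirit of [9], and it is more expensive.

### 2.5. Time discretization

Let $t_n=n\tau\le T$ with $\tau\le1$, and fix $q\ge1$. We use an exponential integrator [14] whose order is raised by repeated interpolation, as in [15]. Start from $\tilde U_h^0=W(0)$ and $U_h^0=\Lambda\tilde U_h^0$.

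Given $U_h^n$, put $F^{n,0}=0$ and define, for $0\le s\le\tau$,

$$
Y^{n,r}(s)=e^{-s\mathcal A}U_h^n+\int_0^se^{-(s-\sigma)\mathcal A}F^{n,r}(\sigma)\,d\sigma,\qquad r=0,\dots,q. \tag{9}
$$

For $r\ge1$, $F^{n,r}$ is the polynomial in $s$ of degree at most $r-1$ with

$$
F^{n,r}(i\tau/r)=S_h\big(Y^{n,r-1}(i\tau/r)\big),\qquad i=1,\dots,r. \tag{10}
$$

The step ends with

$$
\tilde U_h^{n+1}=Y^{n,q}(\tau),\qquad U_h^{n+1}=\Lambda\tilde U_h^{n+1}. \tag{11}
$$

Each step needs $q(q+1)/2$ reaction evaluations and one limiter call. The integrals in (9) are explicit once the one-dimensional matrices $A_i$ have been diagonalized.

## 3. Results for the NCRD systems, and discussion

### 3.1. Main results

**Theorem 1.** *For all $h$ and $\tau$, the scheme (9)–(11) is well defined and $U_h^n\in\mathcal K$. If $\omega\cdot S=0$ on $G$ for some $\omega\in\mathbb R^m$, then $\omega\cdot\langle U_h^n\rangle=\omega\cdot\langle U_0\rangle$. If $\langle\tilde U_h^n\rangle\in G$, the limiter changes the mass of no species at step $n$.*

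*Proof.* The stages are explicit and (7) is uniquely solvable. The second claim follows from $\langle U_h^n\rangle\in\mathcal M$. Gauss quadrature gives $\langle S_h(V)\rangle\in\mathcal S$, so $\langle F^{n,r}\rangle\in\mathcal S$. Since $\langle\mathcal AY\rangle=0$, we get $\langle\tilde U_h^n\rangle\in\langle U_0\rangle+\mathcal S$. If this mean is also in $G$, then $\Pi_{\mathcal M}$ fixes it. ∎

The error estimates use two hypotheses, in which $p=\max\{l+1,d\}$.

**(H1)** The solution takes values in $G$, and
$$
U\in C([0,T];C^{p+2}(\bar\Omega)),\quad \partial_tU\in C([0,T];C^p(\bar\Omega)),\quad S(U)\in C^q([0,T];C(\bar\Omega)).
$$

**(H2)** For some $\rho>0$ and all $t\in[0,T]$, the closed ball of radius $\rho$ about $\langle U(t)\rangle$ lies in $G$.

Hypothesis (H2) concerns only the spatial mean. It corresponds to the standing assumption in [11] that the mean lies strictly between the bounds, which is separate from their relative-gap assumption. Section 3.6 verifies it for the NCRD models.

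Below, $C$ may depend on $U$, the data of (1), $G$, $\rho$, $l$, $q$ and the quasi-uniformity constant. It never depends on $h$, $\tau$ or $n$.

**Theorem 2.** *Assume (H1) and (H2). There are $h_0,\tau_0>0$ such that the following hold for all $h\le h_0$ and all $\tau\le\tau_0$.*

*(a) For $\kappa=0$ and $\kappa=1$, the limiter changes no species mass at any step, and*
$$
\max_n\|U(t_n)-U_h^n\|\le C(h^{l+1}+\tau^q).
$$

*(b) For $\kappa=1$,*
$$
\max_n|U(t_n)-U_h^n|_{1,h}\le C(h^l+\tau^q).
$$

*(c) For $\kappa=0$,*
$$
\sum_n\|\tilde U_h^n-U_h^n\|_{L^1(\Omega)}\le C(h^{l+1}+\tau^q).
$$

*If $S$ is Lipschitz on $G$, for instance if $G$ is bounded, the error bounds in (a) and (b) hold for all $h,\tau\le1$.*

The powers of $h$ in (a) and (b) are those of best approximation from $V_h$. The sum in (c) carries no factor $\tau$. The predictor (9) is conservative on each cell, so (c) bounds the violation of local conservation, summed over all cells and all steps.

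### 3.2. Reference function and smoothing

Put $\Phi=\partial_tW+\mathcal AW$.

**Lemma 1.** *Under (H1), there is $C_0>0$ such that, with $\delta=C_0h^{l+1}$ and uniformly in $t$,*

$$
\langle W\rangle=\langle U\rangle,\qquad \|W-U\|_{L^\infty}\le\delta,\qquad |W-U|_{1,h}\le Ch^l,
$$
$$
\|\Phi-I_hS(U)\|\le Ch^{l+1},\qquad \|\Phi\|+\|W\|_\kappa\le C .
$$

*Proof.* First let $d=1$, and let $u'$ vanish at both ends. The cell averages of $\chi$ and $u'$ agree, so $w$ in (5) is continuous. On $I_1$ the function $w$ has degree at most $l$, so $Ru=w$ there. Hence all fluxes of $Ru$ in (3) equal the nodal values of $w$. The moments of $Ru$ and $w$ agree up to degree $l-1$, and therefore $\partial_hRu=w'=\chi$.

Next, $\chi$ and $u'$ have the same moments up to degree $l-1$, and $\chi^+=u'$ at interior nodes. By (4), for $\psi\in V_h$,

$$
(ARu,\psi)=(\chi,\partial_h\psi)=\sum_j(u',\psi')_{I_j}+\sum_{j=2}^J u'(x_{j-1/2})[\psi]_{j-1/2}=-(u'',\psi).
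$$

Thus $ARu=-Pu''$. In $d$ dimensions we apply this in each variable. The no-flux condition is preserved by tangential differentiation, so

$$
ARU=-\sum_{i=1}^dR^{[i]}\partial_i^2U, \tag{12}
$$

where $R^{[i]}$ is $R$ with its $i$-th factor replaced by the one-dimensional $L^2$ projection.

Each operator $Q\in\{R,R^{[i]},I_h\}$ acts cell by cell and reproduces polynomials of degree $l$. After scaling to the reference cell, it is one of finitely many linear operators that are bounded on $C^d$. Subtracting a Taylor polynomial of degree $l$ on each cell gives

$$
\|Qz-z\|_{L^\infty}+h\,|Qz-z|_{1,h}\le Ch^{l+1}\|z\|_{C^p}.
$$

Taking $z=U$ proves the first line of the lemma. Taking $z=\partial_tU$ and $z=\partial_i^2U$, and using (12), gives $\|\Phi-(\partial_tU-D\Delta U)\|\le Ch^{l+1}$. Taking $z=S(U)=\partial_tU-D\Delta U$ then gives the consistency bound. Finally, $\Phi$, $W$ and $AW$ are bounded in $L^2$, and $(AW,W)\le\|AW\|\|W\|$. ∎

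The first inequality below is known [16]. Its short proof is included.

**Lemma 2.** *For $V\in V_h^m$ and $0<t\le1$,*

$$
|V|_{1,h}\le C\|\nabla_hV\|,\qquad \|e^{-t\mathcal A}V\|_{L^\infty}\le C\min\{t^{-d/4},h^{-d/2}\}\|V\| .
$$

*Proof.* Let $d=1$. Testing (4) with the Legendre polynomial of degree $l$ gives $|[v]_{j-1/2}|\le Ch^{1/2}\|\partial_hv\|_{L^2(I_j)}$. Testing with $v'$ and using the inverse trace inequality then gives $\|v'\|_{L^2(I_j)}\le C\|\partial_hv\|_{L^2(I_j)}$. Summation, and integration over the other variables when $d>1$, proves the first inequality.

In one dimension, for any points $x$ and $y$,

$$
v(x)^2-v(y)^2\le2\sum_j\int_{I_j}|vv'|+\sum_{\text{interior nodes}}|[v]|\,(|v^+|+|v^-|)\le C\|v\|\,|v|_{1,h}.
$$

Averaging in $y$ gives $\|v\|_{L^\infty}^2\le C\|v\|(\|v\|+\|\partial_hv\|)$. The spectral theorem gives $\|\partial_he^{-tA}v\|\le t^{-1/2}\|v\|$. So the functional $v\mapsto(e^{-t\mu_iA}v)(x)$ has a Riesz representative of norm at most $Ct^{-1/4}$.

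In $d$ dimensions the representative is a tensor product of $d$ such functions, and its norm is at most $Ct^{-d/4}$. The bound $Ch^{-d/2}$ follows from the inverse inequality and $\|e^{-t\mathcal A}\|\le1$. ∎

### 3.3. Repeated limiting

The function $W$ need not belong to $\mathcal K$, and its mean differs from the numerical mean. Thus (8) cannot be used with $Z=W$, and correcting $W$ afresh at each step adds an error at each step. The next lemma avoids this loss.

**Lemma 3.** *Assume (H1) and (H2). Let $F:[0,t_N]\to V_h^m$ be piecewise continuous, with $\langle F\rangle\in\mathcal S$. Set $\tilde V^0=W(0)$, $V^n=\Lambda\tilde V^n$ and $\tilde V^{n+1}=Y(t_{n+1})$, where*

$$
Y'+\mathcal AY=F\ \text{ on }(t_n,t_{n+1}),\qquad Y(t_n)=V^n .
$$

*Define $b>0$ by*

$$
b^2=\delta^2+\int_0^{t_N}\|F-\Phi\|^2dt .
$$

*Then*

$$
\|V^N-W(t_N)\|_\kappa\le Cb. \tag{13}
$$

*There is also $b_0>0$ such that, if $b<b_0$, then $\langle V^n\rangle=\langle\tilde V^n\rangle$ for all $n\le N$ and, for $\kappa=0$,*

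$$
\sum_{n=0}^N\|\tilde V^n-V^n\|_{L^1}\le Cb. \tag{14}
$$

*The constants $C$ and $b_0$ do not depend on $F$, $N$, $h$ or $\tau$.*

*Proof. Step 1: the means.* We have $\langle Y\rangle'=\langle F\rangle$ and $\langle U\rangle'=\langle W\rangle'=\langle\Phi\rangle$. The map $\Pi_{\mathcal M}$ is nonexpansive and fixes $\langle U(t_n)\rangle$. By induction, for $n\le N$,

$$
|\langle V^n-U(t_n)\rangle|\le|\langle\tilde V^n-U(t_n)\rangle|\le\int_0^{t_n}|\langle F-\Phi\rangle|\,dt\le C_1b, \tag{15}
$$

where $C_1=(T/|\Omega|)^{1/2}$.

*Step 2: the comparison function.* Put

$$
b_0=\frac{\rho}{2(C_1+1)},\qquad \theta=\min\{1,b/b_0\},\qquad Z^n=\langle V^n\rangle+(1-\theta)W^\circ(t_n).
$$

The number $\theta$ is the same for all $n\le N$, and $\langle Z^n\rangle=\langle V^n\rangle$. If $\theta=1$, then $Z^n$ is a constant in $G$, so $Z^n\in\mathcal K$.

If $\theta<1$, then at time $t_n$

$$
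Z^n=(1-\theta)U+\theta\langle U\rangle+\zeta,\qquad \zeta=\langle V^n-U\rangle+(1-\theta)(W-U).
$$

By (15) and Lemma 1, $|\zeta|\le(C_1+1)b=\theta\rho/2$ everywhere. Let $\eta\in V_h^m$ satisfy $\|\eta\|_{L^\infty}\le\theta\rho/2$. Then

$$
Z^n+\eta=(1-\theta)U+\theta\Big(\langle U\rangle+\frac{\zeta+\eta}{\theta}\Big).
$$

By (H1) and (H2), this is at every point a convex combination of two elements of $G$. Hence

$$
Z^n+\eta\in\mathcal K\qquad\text{whenever }\theta<1\text{ and }\|\eta\|_{L^\infty}\le\theta\rho/2. \tag{16}
$$

In particular, $Z^n\in\mathcal K$ in both cases.

*Step 3: the energy estimate.* Define

$$
y^n=V^n-Z^n,\qquad \tilde y^n=(\tilde V^n)^\circ-(1-\theta)W^\circ(t_n).
$$

By (8), $d_n:=\|\tilde y^n\|_\kappa^2-\|y^n\|_\kappa^2\ge0$.

On $(t_n,t_{n+1})$, the function $y=Y^\circ-(1-\theta)W^\circ$ runs from $y^n$ to $\tilde y^{n+1}$. Because $\theta$ is constant in space and time, it solves

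$$
y'+\mathcal Ay=\varphi,\qquad \varphi=(F-\Phi)^\circ+\theta\Phi^\circ .
$$

Since $\theta\le b/b_0$ and $\|\Phi\|\le C$, we have $\int_0^{t_N}\|\varphi\|^2dt\le Cb^2$.

Test the equation with $(I+\kappa A)y$. Using $(\mathcal Ay,y)\ge0$, $(\mathcal Ay,Ay)\ge\mu\|Ay\|^2$ and Young's inequality, we obtain

$$
\frac d{dt}\|y\|_\kappa^2\le\|y\|_\kappa^2+\Big(1+\frac\kappa{2\mu}\Big)\|\varphi\|^2 .
$$

Therefore

$$
e^{-t_{n+1}}\big(\|y^{n+1}\|_\kappa^2+d_{n+1}\big)\le e^{-t_n}\|y^n\|_\kappa^2+C\int_{t_n}^{t_{n+1}}\|\varphi\|^2dt .
$$

Also $\tilde y^0=\theta W^\circ(0)$, so $\|y^0\|_\kappa^2+d_0\le Cb^2$. Summing over $n$ gives

$$
\|y^N\|_\kappa^2+\sum_{n=0}^Nd_n\le Cb^2. \tag{17}
$$

Now $V^N-W(t_N)=y^N-\theta W^\circ(t_N)+\langle V^N-U(t_N)\rangle$. Estimate (13) follows from (15), (17) and Lemma 1.

*Step 4: the size of the corrections.* Let $b<b_0$. Then $C_1b<\rho$, so (15) and (H2) give $\langle\tilde V^n\rangle\in G$. Since $\langle F\rangle\in\mathcal S$, this mean lies in $\mathcal M$. Thus $\xi^n=\tilde V^n-V^n$ has mean zero.

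Let $\kappa=0$, and let $\eta$ have mean zero and be as in (16). Applying (8) with $Z=Z^n+\eta$ gives $(\xi^n,y^n)\ge(\xi^n,\eta)$. Since $\tilde y^n=y^n+\xi^n$,

$$
d_n=\|\xi^n\|^2+2(\xi^n,y^n)\ge2(\xi^n,\eta).
$$

Let $\nu=\xi^n/|\xi^n|$, with $\nu=0$ where $\xi^n=0$. The projection $P$ is local, so $\|P\nu\|_{L^\infty}\le C_P$ with $C_P$ depending only on $l$, $d$ and $m$. The choice $\eta=\frac{\theta\rho}{4C_P}(P\nu)^\circ$ is therefore allowed, and it yields

$$
d_n\ge\frac{\theta\rho}{2C_P}\|\xi^n\|_{L^1}.
$$

Summing over $n$ and using (17) with $\theta=b/b_0$ proves (14). ∎

### 3.4. Proof of Theorem 2

Write $\varepsilon=h^{l+1}+\tau^q$ and $e_n=\|U_h^n-W(t_n)\|_\kappa$.

*Step 1: Lipschitz kinetics.* Suppose that $S$ has Lipschitz constant $L$ on $G$. Put $H(t)=I_hS(U(t))$. By (2) and $\Pi_GU=U$,

$$
\|S_h(V)-H(t)\|\le L\|V-W(t)\|+L|\Omega|^{1/2}\delta\qquad(V\in V_h^m). \tag{18}
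$$

For fixed $n$, define

$$
E_r=\max_{0\le s\le\tau}\|Y^{n,r}(s)-W(t_n+s)\|,\qquad \gamma_r=\max_{0\le s\le\tau}\|F^{n,r}(s)-\Phi(t_n+s)\| .
$$

Duhamel's formula gives

$$
Y^{n,r}(s)-W(t_n+s)=e^{-s\mathcal A}\big(U_h^n-W(t_n)\big)+\int_0^se^{-(s-\sigma)\mathcal A}\big(F^{n,r}(\sigma)-\Phi(t_n+\sigma)\big)d\sigma. \tag{19}
$$

Hence $E_r\le e_n+\tau\gamma_r$.

The interpolation in (10) has a Lebesgue constant that depends only on $r$. By (H1), it approximates $H$ within $C\tau^r$ for $r\le q$. Together with (18) and Lemma 1, this gives

$$
\gamma_r\le C(E_{r-1}+h^{l+1}+\tau^r)\le C(e_n+\tau\gamma_{r-1}+h^{l+1}+\tau^r).
$$

Since $\gamma_0\le C$, induction gives $\gamma_r\le C(e_n+h^{l+1}+\tau^r)$. In particular, $\gamma_q\le C(e_n+\varepsilon)$.

For each $N$, apply Lemma 3 with $F(t_n+s)=F^{n,q}(s)$, so that $V^n=U_h^n$. We obtain

$$
e_N^2\le Cb^2\le C\varepsilon^2+C\tau\sum_{n<N}e_n^2 .
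$$

The discrete Gronwall inequality gives

$$
\max_ne_n\le C\varepsilon,\qquad b\le C\varepsilon. \tag{20}
$$

The error bound in (a) follows from Lemma 1. For $\kappa=1$, Lemma 2 gives $|U_h^n-W(t_n)|_{1,h}\le C\varepsilon$, and (b) follows from Lemma 1. No smallness has been used so far. Once $C\varepsilon<b_0$, the last part of Lemma 3 gives the mass statement in (a), and also (c).

*Step 2: locally Lipschitz kinetics.* Let $B$ be the closed ball about the origin of radius $1+\max|U|$. Consider the auxiliary scheme in which $S\circ\Pi_G$ in (6) is replaced by $S\circ\Pi_{G\cap B}$, with the limiter unchanged. This function is bounded and globally Lipschitz. It takes values in $\mathcal S$ and agrees with $S$ on the range of $U$. Step 1 therefore applies to the auxiliary scheme, and moreover $\|F^{n,r}-\Phi\|\le C$.

The reaction is evaluated only at stage times $s\in[\tau/q,\tau]$. At these times, (19), (20) and Lemma 2 give

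$$
\begin{aligned}
\|Y^{n,r}(s)-U(t_n+s)\|_{L^\infty}
&\le\delta+C\min\{\tau^{-d/4},h^{-d/2}\}(h^{l+1}+\tau^q)+C\int_0^s(s-\sigma)^{-d/4}d\sigma\\
&\le C\big(h^{l+1-d/2}+\tau^{1-d/4}\big).
\end{aligned}
$$

Here $h^{-d/2}$ is paired with $h^{l+1}$, and $\tau^{-d/4}$ with $\tau^q$. Both final exponents are positive, because $l\ge1$ and $d\le3$. So the right side is at most $1$ for $h\le h_0$ and $\tau\le\tau_0$, with separate thresholds.

For such $h$ and $\tau$, each stage value $Y$ satisfies $|\Pi_GY-U|\le|Y-U|\le1$. Thus $\Pi_GY\in G\cap B$, and so $\Pi_{G\cap B}Y=\Pi_GY$. The auxiliary solution therefore satisfies the original recursion (9)–(11), and the two solutions coincide. This proves Theorem 2. ∎

**Remark.** For Lipschitz $S$, the $L^2$ argument uses the Cartesian mesh only through Lemma 1 and (18). On a simplicial mesh, take a coercive symmetric interior penalty operator for $A$, replace $I_h$ by $P$, and let $W$ be the mean-preserving elliptic projection of $U$. Then $\Phi-PS(U)=P(\partial_tW-\partial_tU)$. The same proof gives the $L^2$ error $C(\delta+\tau^q)$, where now

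$$
\delta=\max_t\big(\|W-U\|_{L^\infty}+\|\partial_tW-\partial_tU\|\big),
$$

provided $\delta\le1$. The rate on such meshes is thus reduced to estimates for the stationary projection.

### 3.5. One-dimensional linear RD system

Read literally, the reaction treatment in Eqs. (25)–(31) of [2] forces only the constant mode of each cell. The following example shows why (6) is used instead. Let $P_0$ be the projection onto cell averages, and let $k>0$. The nonnegative function $v=e^{-kt}+e^{-(\mu+k)t}\cos x$ solves $v_t=\mu v_{xx}-kv$ on $(0,\pi)$ with no-flux conditions.

**Proposition 1.** *Let $l\ge2$, let the mesh be uniform, and let $v_h'+\mu Av_h=-kP_0v_h$. There is $c>0$ such that, for all small $h$ and any initial value $v_h(0)$,*

$$
E:=\max_{0\le t\le T}\|v_h-v\|\ge ch^2 .
$$

*Proof.* We may assume $E\le1$. Put $\phi=\cos x$, $\phi_h=R\phi$ and $a(t)=(v_h,\phi_h)$. The proof of Lemma 1 gives $A\phi_h=P\phi$ and $\|\phi_h-\phi\|\le Ch^3$. Hence

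$$
a'=-\mu(v_h,\phi)-ka+k\big((I-P_0)v_h,(I-P_0)\phi_h\big).
$$

Since $\|(I-P_0)\phi_h\|\le Ch$, it follows that

$$
a'+(\mu+k)a=ke^{-(\mu+k)t}\|\phi-P_0\phi\|^2+O(hE+h^3).
$$

The quantity $(v,\phi)$ solves the corresponding homogeneous equation, and $a-(v,\phi)=O(E+h^3)$. Integration over $[0,T]$ gives

$$
kTe^{-(\mu+k)T}\|\phi-P_0\phi\|^2\le C(E+h^3).
$$

The claim follows because $h^{-2}\|\phi-P_0\phi\|^2\to\pi/24$. ∎

### 3.6. Gray-Scott, Brusselator, isothermal and Schnakenberg NCRD systems

Take $G=[0,\infty)^2$ and $k_1,k_2>0$ in the four nonlinear models of [2].

| Model | $f(u,v)$ | $g(u,v)$ |
|---|---|---|
| Gray-Scott | $-uv^2+k_1(1-u)$ | $uv^2-(k_1+k_2)v$ |
| Brusselator | $u^2v-(1+k_2)u+k_1$ | $-u^2v+k_2u$ |
| Isothermal | $-uv$ | $uv-k_1v$ |
| Schnakenberg | $u^2v-u+k_1$ | $-u^2v+k_2$ |

**Corollary 1.** *For each of these models, let $U$ be a nonnegative solution of (1) satisfying (H1), and suppose that neither $u_0$ nor $v_0$ vanishes identically. Then Theorem 2 holds.*

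*Proof.* Let $0\le u,v\le M$ on $\bar\Omega\times[0,T]$, and put $L=M^2+M+1+k_1+k_2$. Each row of the table satisfies $f\ge-Lu$ and $g\ge-Lv$. Integrating (1) gives $\langle u(t)\rangle\ge e^{-Lt}\langle u_0\rangle$, and likewise for $v$. So (H2) holds with $\rho=e^{-LT}\min\{\langle u_0\rangle,\langle v_0\rangle\}$. ∎

By parabolic regularity, (H1) holds as long as the solution stays bounded, provided the nonnegative initial data have a smooth even periodic extension. This includes compactly supported seeds of one species, which start on the boundary of $G$ in most of the domain.

## 4. Concluding remarks

A mixed-type modal DG scheme with a conservative limiter has been constructed for NCRD systems, with arbitrary order in space and time. It keeps the optimal $L^2$ order when the solution touches its bounds, with no relation between $h$ and $\tau$. The energy-norm limiter also gives the optimal broken $H^1$ order. The $L^2$ limiter moves a total mass no larger than the order of the error. For a one-step method on Cartesian meshes, these are the estimates asked for in [11].

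The study is analytical and reports no computations. The rates concern smooth solutions on a fixed time interval with no-flux boundaries. For discontinuous or incompatible initial data, which occur in some tests of [2], no rate is claimed. The theorem also does not cover the multistep scheme of [11] or the transport terms treated in [10, 11]. Dirichlet data on the boundary of $G$ require a different comparison function, because contraction toward the mean changes the boundary values. These cases are left for future work.
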